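\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eo}{\mathbf{e}_0}
\newcommand{\Qb}{Q_{\rm b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Torus solutions for the LdG model]{Torus solutions for the Landau-de Gennes model:\\ droplets of any size and the entire ring defect}
\author{Claude}
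\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct torus solutions of the Landau-de Gennes equations: smooth axially symmetric equilibria, without isotropic points, which contain a disclination ring and whose regular biaxial surfaces are unions of tori. The domain is a ball, or any convex domain of revolution with an equatorial plane of symmetry, and the anchoring is homeotropic. Under the Lyuksyutov constraint we obtain such solutions for all values of the material constants, by showing that the energy attains its infimum among continuous symmetric configurations. Without the constraint, we obtain them below a temperature which stays fixed as the droplet becomes arbitrarily large. As a consequence, we find torus solutions in the whole space which are asymptotic to the hedgehog at infinity. This is the ring-shaped core of a nematic point defect predicted by Penzenstadler and Trebin. The main tool is a family of contractions of the four-sphere which rules out concentration on the symmetry axis.
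\end{abstract}

\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}
%=====================================================================

A nematic liquid crystal whose molecules are perpendicular to the surface of a droplet must have a defect inside. From a distance the defect looks like a point. Penzenstadler and Trebin \cite{PT} predicted that its core can open into a small disclination ring, surrounded by tori of constant biaxiality, with no melting and no singularity. This \emph{torus solution} is found in numerical simulations of the Landau-de Gennes (LdG) theory, see e.g. \cite{SKH,MG}. In this article we prove that torus solutions exist at low temperature, in arbitrarily large droplets and in the whole space. We first recall the model, in the normalization of Dipasquale, Millot and Pisante \cite{DMP1}.

Let $\mathcal S_0$ be the space of symmetric traceless $3\times3$ matrices, with the inner product $P:Q=\tr(PQ)$, and let $\bbS^4$ be its unit sphere. For a configuration $Q:\Omega\subset\R^3\to\mathcal S_0$, the rescaled LdG energy is
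\begin{equation}\label{energy}
\cF_{\lambda,\mu}(Q)=\int_\Omega\frac12|\nabla Q|^2+\lambda W(Q)+\frac\mu4(1-|Q|^2)^2\,dx,
\quad W(Q)=\frac{|Q|^4}{4\sqrt6}-\frac{\tr Q^3}{3}+\frac1{12\sqrt6}.
\end{equation}
The potential $W$ is nonnegative. Its zero set is the vacuum manifold $\R P^2\subset\bbS^4$, made of the matrices $\sqrt{3/2}\,(n\otimes n-\frac13I)$ with director $n\in\bbS^2$. If $L$ is the elastic constant and $-\frac{a^2}2|Q|^2-\frac{b^2}3\tr Q^3+\frac{c^2}4|Q|^4$ is the original bulk potential, then
\[
\lambda=\sqrt{\frac23}\,\frac{b^2s_+}{L},\qquad \mu=\frac{a^2}{L},\qquad s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.
\]
Critical points of \eqref{energy} solve
\begin{equation}\label{ELmu}
-\Delta Q=\mu(1-|Q|^2)Q-\lambda\nabla W(Q).
\end{equation}
The value $\mu=\infty$ stands for the \emph{Lyuksyutov constraint} $|Q|=1$. The energy is then $\cE_\lambda(Q)=\cF_{\lambda,\infty}(Q):=\int_\Omega\frac12|\nabla Q|^2+\lambda W(Q)\,dx$, and \eqref{ELmu} is replaced by
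\begin{equation}\label{ELinf}
-\Delta Q=|\nabla Q|^2Q+\lambda\Big(Q^2-\frac13I-\tr(Q^3)Q\Big).
\end{equation}
Where $Q\neq0$, its phase is described by the signed biaxiality $\beta:=\sqrt6\,\tr(Q^3)/|Q|^3\in[-1,1]$. Disclinations correspond to the value $\beta=-1$, at which the largest eigenvalue is double.

We write $\rho=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$, and we denote the vertical axis by $\cZ$. By a \emph{droplet} we mean a bounded convex open set $\Omega$ of class $C^3$ which is invariant under rotations around $\cZ$ and under $z\mapsto-z$. The main example is the unit ball $B_1$. With $\nu$ the outer unit normal, we impose the homeotropic condition
\[
Q=\Qb:=\sqrt{3/2}\,\big(\nu\otimes\nu-\tfrac13I\big)\quad\text{on }\partial\Omega .
\]
For the ball, $\Qb$ is the trace of the hedgehog $\bar H$, the $\R P^2$-valued map with director $x/|x|$. A configuration is \emph{equivariant} if $Q(Rx)=RQ(x)R^{\mathsf t}$ for all rotations $R$ around $\cZ$. It is \emph{symmetric} if this also holds for the half-turn $R={\rm diag}(1,-1,-1)$.

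\begin{definition}\label{deftorus}
A \emph{torus solution} in a droplet $\Omega$ is a symmetric solution $Q\in C^\omega(\Omega)\cap C^1(\overline\Omega)$ of \eqref{ELmu}, or of \eqref{ELinf} if $\mu=\infty$, which equals $\Qb$ on $\partial\Omega$ and has the following properties:
\begin{enumerate}
\item[$(T_1)$] $Q$ vanishes nowhere, and $\beta=1$ on the axis;
\item[$(T_2)$] the set $\{\beta=-1\}$ contains a circle $\Gamma\subset\{z=0\}$ centered at the origin;
\item[$(T_3)$] for every regular value $t\in(-1,1)$ of $\beta$, the surface $\{\beta=t\}$ is a finite union of tori of revolution, one of which encloses $\Gamma$.
\end{enumerate}
For $\Omega=\R^3$, the boundary condition is replaced by $W(Q(x))\to0$ as $|x|\to\infty$.
\end{definition}

It is conjectured in \cite{DMP1} that minimizers in the ball are of this kind. That paper proves, for fixed $\lambda$ and large $\mu$, that they do not vanish and that their regular biaxial surfaces have a component of positive genus. Absence of melting at low temperature is also known from \cite{CL,HMP}.

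The natural way to obtain actual tori is to minimize among equivariant maps, but such minimizers may be singular on the axis. They are smooth for certain deformations of the radial datum \cite{DMP2} and in very flat cylinders, whereas they are singular in long thin cylinders \cite{DMP3}. For the radial datum itself, Yu \cite{Yu} constructed solutions of \eqref{ELinf} containing a disclination ring, and Tai and Yu \cite{TY} did so for \eqref{ELmu} in a regime where $\lambda$ stays bounded. These results leave open the presence of singular or isotropic points on the axis, hence $(T_1)$ and $(T_3)$. Very recently, Di Fratta, Slastikov and Zarnescu \cite{DSZ} gave a computer-assisted proof that global minimizers in the ball are axially symmetric, and so have toroidal biaxial surfaces, when $\lambda=0$ and $\mu=\infty$. Since $\lambda$ scales like the square of the radius, this is the limit of a vanishingly small droplet.

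Our first result holds for every $\lambda$ and every droplet.

\begin{theorem}\label{thmA}
Let $\Omega$ be a droplet and $\lambda\geq0$. The functional $\cE_\lambda$ attains its infimum over the symmetric maps in $W^{1,2}(\Omega;\bbS^4)\cap C^0(\overline\Omega)$ which agree with $\Qb$ on $\partial\Omega$, and it does so at a torus solution.
\end{theorem}

Thus torus solutions exist even in elongated droplets where equivariant minimizers are singular. The class in Theorem \ref{thmA} is not weakly closed, because a sequence may concentrate a harmonic two-sphere along part of the axis. This is the phenomenon described by the relaxed energy of \cite{BBC}. For axially symmetric harmonic maps into $\bbS^2$ the problem reduces to a scalar equation. In that setting Zhang \cite{Zh} excluded concentration by barriers for suitable data, while Hardt, Lin and Poon \cite{HLP} showed that minimizers of the relaxed energy can be singular. No scalar reduction is available here.

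Next we remove the norm constraint. The point of the following theorem is that $\kappa$ does not depend on $\lambda$.

\begin{theorem}\label{thmB}
For every droplet $\Omega$ there is $\kappa=\kappa(\Omega)$ such that \eqref{ELmu} has a torus solution whenever $\lambda\geq0$ and $\kappa(1+\lambda)\leq\mu<\infty$. This solution is a local minimizer of $\cF_{\lambda,\mu}$, with respect to the uniform norm, among symmetric configurations with trace $\Qb$.
\end{theorem}

The ratio $\mu/\lambda$ depends only on the reduced temperature $a^2c^2/b^4$, and tends to infinity with it. Hence Theorem \ref{thmB} applies at any fixed, sufficiently low temperature to all $L\leq a^2/(2\kappa)$, or equivalently to all large dilations of $\Omega$. This uniformity allows us to reach the core of an isolated point defect.

\begin{theorem}\label{thmC}
There are universal constants $C$ and $\kappa_*$ with the following properties.
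\begin{enumerate}
\item For $\Omega=B_1$, the solutions in Theorems \ref{thmA} and \ref{thmB} can be chosen so that the radius of $\Gamma$ lies between $C^{-1}(1+\lambda)^{-1/2}$ and $C(1+\lambda)^{-1/2}$.
\item For $\lambda=1$ and every $\mu\in[\kappa_*,\infty]$ there is a torus solution $Q$ in $\R^3$. As $r\to\infty$, we have $Q(r\,\cdot)\to\bar H$ strongly in $W^{1,2}_{\rm loc}(\R^3)$ and $r^{-1}\cF_{1,\mu}(Q,B_r)\to12\pi$.
\end{enumerate}
\end{theorem}

Entire solutions asymptotic to a hedgehog also arise as blow-ups of minimizers \cite{GZ}, but their symmetry and the shape of their core are not known.

We now describe the proof. In a stereographic coordinate $w=(w_1,w_2)\in\C^2$ on $\bbS^4$, the Dirichlet density of an equivariant map is, up to a null Lagrangian,
\[
\frac{4}{\rho^2(1+|w|^2)^2}\big(|\nabla(\rho w)|^2+3|w_2|^2\big).
\]
This is a form of the Belavin-Polyakov identity \cite{BP}. Our main observation is that appending a further component $t/\rho$ to $w$ increases the denominator and leaves the numerator unchanged. The new component can be merged with ${\rm Im}\,w_1$, which measures twist, provided that the latter has a sign. The half-turn symmetry is what allows us to arrange this sign in the presence of $W$. The comparison gives an estimate with the singular weight $\rho^{-2}$, which prevents concentration on the axis (Section \ref{sec:tool}). We apply it to blow-up limits of minimizers of a penalized energy. The penalty is chosen to respect the monotonicity formula, and we show that it vanishes identically (Section \ref{sec:LdG}). Theorem \ref{thmA} follows as $\mu\to\infty$ (Section \ref{sec:constraint}), and Theorem \ref{thmC} as $\lambda\to\infty$ (Section \ref{sec:entire}). Merging components through their Euclidean norm, and deducing uniqueness from a positive component, are classical devices, see \cite{JK,SS,INSZ}.

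\begin{remark}
We do not prove that these solutions are global minimizers, nor that $\Gamma$ is their only disclination. These parts of the conjecture in \cite{DMP1} remain open in general, as does the smoothness of equivariant minimizers in the ball. We also do not claim invariance under reflections, since the comparison above needs the freedom to twist.
\end{remark}

%=====================================================================
\section{Estimates near the symmetry axis}\label{sec:tool}
%=====================================================================

The results of this section concern maps of unit norm. They use no equation, only a comparison with one explicit family of competitors.

\subsection{Equivariant configurations}
An equivariant map $Q$ is determined by its values at the points $(\rho,0,z)$, $\rho>0$. We record them in the \emph{profile} $u=(u_0,u_1,u_2)\in\R\times\C\times\C$, where
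\[
u_0=Q:\eo,\quad u_1=f_1+ig_1=\sqrt2\,(Q_{13}+iQ_{23}),\quad u_2=f_2+ig_2=\frac{Q_{11}-Q_{22}+2iQ_{12}}{\sqrt2},
\]
and $\eo={\rm diag}(-1,-1,2)/\sqrt6$. We identify $Q$ with $u$, and we regard functions of $(\rho,z)$ as functions on $\R^3$, so that $dx=2\pi\rho\,d\rho\,dz$. One has $|Q|=|u|$ and
\begin{align}
|\nabla Q|^2&=e(u):=|\nabla u|^2+\rho^{-2}\big(|u_1|^2+4|u_2|^2\big),\label{density}\\
\sqrt6\,\tr Q^3&=u_0^3+\tfrac32u_0|u_1|^2-3u_0|u_2|^2+\tfrac{3\sqrt3}2\big((f_1^2-g_1^2)f_2+2f_1g_1g_2\big).\label{cubic}
\end{align}
The map $Q$ is symmetric if and only if $u_0,g_1,f_2$ are even in $z$ and $f_1,g_2$ are odd. The profile of $\Qb$ is
\begin{equation}\label{bdprofile}
\big(1-\tfrac32\nu_\rho^2,\ \sqrt3\,\nu_\rho\nu_z,\ \tfrac{\sqrt3}2\nu_\rho^2\big),\qquad\text{where }0\leq\nu_\rho\leq C\rho\text{ and }z\nu_z\geq0 .
\end{equation}

When $|u|=1$ we set $h:=1-u_0\in[0,2]$, $u':=(u_1,u_2)$, and
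\[
\cB(u):=e(u)-2\rho^{-1}\partial_\rho h .
\]
Then $|u'|^2=h(2-h)$, and $|\partial h|\leq|u'||\partial u|$ for each partial derivative $\partial$. Hence $2\rho^{-1}|\partial_\rho h|\leq|\partial_\rho u|^2+\rho^{-2}|u'|^2$, and therefore
\begin{equation}\label{Bbounds}
|\partial_zu|^2+3\rho^{-2}|u_2|^2\leq\cB(u)\leq2e(u).
\end{equation}
Note also that $u_0\geq-1/2$, that is $h\leq3/2$, on $\R P^2$.

\subsection{A family of contractions}
For $u\in\bbS^4$ and $s\in\R$, define
\[
J:=1+\tfrac12hs^2,\qquad T_su:=\Big(1-\frac hJ,\ \frac{u_1}J,\ \frac{u_2}J,\ \frac{hs}J\Big)\in\bbS^5\subset\R\times\C\times\C\times\R .
\]
For $v=(v_0,v_1,v_2,v_3)$ with values in this larger space, we let
\begin{gather*}
e(v):=|\nabla v|^2+\rho^{-2}\big(|v_1|^2+4|v_2|^2+v_3^2\big),\qquad \cB(v):=e(v)+2\rho^{-1}\partial_\rho v_0,\\
\Pi v:=\Big(v_0,\ {\rm Re}\,v_1+i\sqrt{({\rm Im}\,v_1)^2+v_3^2},\ v_2\Big).
\end{gather*}
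The map $\Pi$ is $1$-Lipschitz and preserves the norm, and $e(\Pi v)\leq e(v)$. If $g_1\geq0$, then $\Pi T_0u=u$.

\begin{lemma}\label{lemT}
Each $T_s:\bbS^4\to\bbS^5$ is $1$-Lipschitz. If $u$ is an $\bbS^4$-valued profile and $\zeta$ is a scalar function, both locally $W^{1,2}$ in $\{\rho>0\}$, then with $J=1+\frac12h\zeta^2$ we have a.e.
\begin{align}
e(T_\zeta u)&=J^{-2}\big(e(u)+h^2|\nabla\zeta|^2+\rho^{-2}h^2\zeta^2\big),\label{eT}\\
\cB(T_\zeta u)&=J^{-2}\big(\cB(u)+\rho^{-2}h^2|\nabla(\rho\zeta)|^2\big).\label{BT}
\end{align}
If moreover $f_1g_2\geq0$, then for a universal constant $C$,
\begin{equation}\label{WT}
W(\Pi T_\zeta u)-W(u)\leq C(J-1)\big(|u'|^2+h|u_2|\big).
\end{equation}
\end{lemma}

\begin{proof}
In the stereographic coordinate $w=u'/h$ we have $h=2/(1+|w|^2)$, and the round metric is $h^2|dw|^2$. The map $T_s$ reads $w\mapsto(w,s)$, and it changes $h$ into $h/J$. This proves the first claim, and \eqref{eT} on $\{h>0\}$. On $\{h=0\}$ both sides of \eqref{eT} vanish a.e. Since $\partial_\rho(h/J)=J^{-2}(\partial_\rho h-h^2\zeta\partial_\rho\zeta)$, identity \eqref{BT} follows.

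To prove \eqref{WT}, let $\tau:=J-1$, and let $\beta$ and $\hat\beta$ be the biaxialities of $u$ and $\Pi T_\zeta u$. We have
\[
J\,\Pi T_\zeta u=\Big(u_0+\tau,\ f_1+i\sqrt{g_1^2+2h\tau},\ u_2\Big).
\]
Inserting this in \eqref{cubic}, and using $f_1g_2\geq0$ and $u_0+h=1$, we get
\[
J^3\hat\beta\geq\beta+\tau\big(3u_0+\tfrac32|u_1|^2-3|u_2|^2-3\sqrt3\,hf_2\big)+3\tau^2+\tau^3 .
\]
As $|u_1|^2=2h-h^2-|u_2|^2$, this says that $J^3(1-\hat\beta)\leq1-\beta+\frac32\tau|h+\sqrt3u_2|^2$. Since $J^3\geq1+3\tau$, we deduce that
\[
\beta-\hat\beta\leq\tau J^{-3}\big(\tfrac32|h+\sqrt3u_2|^2-3(1-\beta)\big).
\]
Now $h^2=2h-|u'|^2$, while $1-\beta=h+O(|u'|^2)$ by \eqref{cubic}. So the last bracket is at most $C(|u'|^2+h|u_2|)$. The conclusion follows because $W=(1-\beta)/(3\sqrt6)$ on $\bbS^4$.
\end{proof}

\subsection{The weighted estimate}\label{sec:weighted}
For the rest of this section we fix $\Lambda\geq1$, $\lambda\in[0,1]$, and a convex open set of revolution $\Omega'\subset\R^3$, possibly unbounded. We consider the profile $u$ of an equivariant map in $W^{1,2}_{\rm loc}(\R^3;\bbS^4)$ such that:
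\begin{enumerate}
\item[$(H_1)$] for all $x_0\in\cZ$ and $r>0$,
\[
\int_{B_r(x_0)}e(u)\,dx\leq\Lambda r\quad\text{and}\quad\int_{\R^3}\frac{W(u)}{|x-x_0|}\,dx\leq\Lambda;
\]
\item[$(H_2)$] $g_1\geq0$ and $f_1g_2\geq0$ a.e., and $h\leq\Lambda\rho^2$ a.e. outside $\Omega'$;
\item[$(H_3)$] $\sup_{x_0\in\cZ}\int_{B_2(x_0)}\rho^{-2}h^2\,dx<\infty$;
\item[$(H_4)$] for every $\zeta=\zeta(\rho,z)\in C^\infty_c(\Omega'\setminus\cZ)$,
\begin{equation}\label{comparison}
\int\big(e(u)-e(T_\zeta u)\big)\,dx\leq2\lambda\int\big(W(\Pi T_\zeta u)-W(u)\big)\,dx .
\end{equation}
\end{enumerate}
Assumption $(H_3)$ is a weak way of saying that $Q=\eo$ on the axis. It is only qualitative: \emph{the constants below depend on $\Lambda$, but not on the supremum in $(H_3)$}. We abbreviate $e=e(u)$, $\cB=\cB(u)$ and $k:=h/\rho^2$.

\begin{lemma}\label{lemkey}
For every nonnegative Lipschitz function $\omega=\omega(\rho,z)$ with compact support in $\R^3$,
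\begin{equation}\label{key}
\int\omega^2k\,\cB\,dx\leq C\int\frac{h^2}{\rho^2}|\nabla\omega|^2\,dx+C\int\omega^2(1+e)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} Let $\varphi:=\omega\min\{1,(k/\Lambda-1)^+\}$. By $(H_2)$, $\varphi$ vanishes outside $\Omega'$. On $\{k\leq2\Lambda\}$ we have $|\nabla h|\leq\sqrt{2h}\,|\nabla u|\leq C\rho\sqrt e$, whence $\rho^{-1}h|\nabla k|\leq C(1+\sqrt e)$. Thus
\begin{equation}\label{gradphi}
\rho^{-1}h|\nabla\varphi|\leq\rho^{-1}h|\nabla\omega|+C\omega(1+\sqrt e).
\end{equation}
The right-hand side is in $L^2$ by $(H_3)$. Since $2h=h^2+|u'|^2$, we also have $\sqrt h/\rho\in L^2_{\rm loc}$.

\emph{Step 2: inequality \eqref{comparison} holds for $\zeta:=t\varphi/\rho$, $t>0$.} Let $\zeta_j:=\min\{\zeta,j\}$ and $\xi:=\zeta_j\min\{1,(\rho/\eps-1)^+\}$. The function $\xi$ is in $W^{1,2}\cap L^\infty$, has compact support away from $\cZ$, and vanishes outside $\Omega'$. By density and \eqref{eT}, it is admissible in \eqref{comparison}. We have
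\[
h\big(|\nabla\xi|+\xi/\rho\big)\leq t\rho^{-1}h|\nabla\varphi|+Cjh/\rho .
\]
With $J_j=1+\frac12h\zeta_j^2\geq\sqrt{2h}\,\zeta_j$, we also have
\[
J_j^{-1}h\big(|\nabla\zeta_j|+\zeta_j/\rho\big)\leq t\rho^{-1}h|\nabla\varphi|+\sqrt{2h}/\rho .
\]
In view of \eqref{eT}, we can let first $\eps\to0$ and then $j\to\infty$ by dominated convergence. This proves the claim, and shows that $e(T_\zeta u)\in L^1_{\rm loc}(\R^3)$.

\emph{Step 3: the limit $t\to0$.} We now have $J=1+\frac12t^2k\varphi^2$. For a.e. $z$, the function $\rho\mapsto h-h/J$ has an integrable derivative on $(0,\infty)$, since $u$ and $T_\zeta u$ have locally finite energy. It vanishes for large $\rho$, and its limit at $\rho=0$ is zero by $(H_3)$. Hence $\int\rho^{-1}\partial_\rho(h-h/J)\,dx=0$, and we may replace $e$ by $\cB$ in \eqref{comparison}. From \eqref{BT} and \eqref{WT} we obtain
\[
\int\frac{1-J^{-2}}{t^2}\,\cB\,dx\leq\int\frac{h^2}{\rho^2}|\nabla\varphi|^2\,dx+C\int\varphi^2k\big(|u'|^2+h|u_2|\big)\,dx .
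\]
The right-hand side is finite, because $k|u'|^2\leq2e$ and $kh|u_2|\leq h^2/\rho^2$. By Fatou's lemma, it bounds $\int\varphi^2k\cB\,dx$. Young's inequality and \eqref{Bbounds} give $Ckh|u_2|\leq\frac12k\cB+C'$, so that
\[
\int\varphi^2k\,\cB\,dx\leq2\int\frac{h^2}{\rho^2}|\nabla\varphi|^2\,dx+C\int\varphi^2(1+e)\,dx .
\]
Where $\varphi\neq\omega$ we have $k\leq2\Lambda$, and so $k\cB\leq4\Lambda e$. Together with \eqref{gradphi}, this yields \eqref{key}.
\end{proof}

\subsection{Absence of concentration}
We introduce the following integrals on horizontal discs:
\begin{gather*}
Y(z):=\int_0^1h^2\,\frac{d\rho}\rho,\qquad D(z):=\int_0^1h\,\cB\,\frac{d\rho}\rho,\\
E(z):=\int_0^1e\,\rho\,d\rho,\qquad N(z):=\int_0^1W(u)\,\rho\,d\rho .
\end{gather*}
A harmonic sphere concentrated at scale $\eps$ around the axis makes $Y$ of order $|\log\eps|$, so our aim is to bound $Y$. We use a representative of $u$ which is locally absolutely continuous on almost all horizontal and vertical lines in $\{\rho>0\}$. Since $-\partial_\rho h^2=\rho h(\cB-e)\leq\rho h\cB$, for a.e. $z$ we have
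\begin{equation}\label{almostmon}
h^2(\rho',z)\leq h^2(\rho'',z)+(\rho'')^2D(z)\qquad\text{for }0<\rho'<\rho''\leq1 .
\end{equation}

\begin{proposition}\label{propY}
There is $C_1=C_1(\Lambda)$ such that $\int_{z_0-2}^{z_0+2}(Y+D)\,dz\leq C_1$ for every $z_0\in\R$.
\end{proposition}

\begin{proof}
By $(H_3)$, the number $M:=\sup_{z_0}\int_{z_0-2}^{z_0+2}Y\,dz$ is finite. Let $l:=l_0+\sqrt M$, where $l_0=l_0(\Lambda)\geq2$ will be chosen below. Fix $z_0$ and set $I:=(z_0-l,z_0+l)$.

\emph{Step 1: averages over $I$.} Let $\chi(s):=\min\{1,(2-s)^+\}$, and take $\omega=\chi(\rho)\chi(|z-z_0|/l)$ in \eqref{key}. Using $(H_1)$, we get
\begin{equation}\label{avDE}
\int_I(D+E)\,dz\leq C(l+M/l)\leq C_2\,l,
\end{equation}
with $C_2$ independent of $l_0$. By $(H_1)$ again, $\int_IN(z)(1+|z-z_1|)^{-1}dz\leq\Lambda$ for every $z_1$. Integrating over $z_1\in I$ gives $\int_IN\,dz\leq2\Lambda l/\log l$. Hence there is a set of positive measure of heights $z_1\in I$ at which
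\[
D(z_1)+E(z_1)\leq2C_2,\qquad N(z_1)\leq4\Lambda/\log l_0 .
\]

\emph{Step 2: a bound on $Y(z_1)$.} Fix $s\in(0,\frac12)$ with $8C_2s^2\leq(\frac74)^2-(\frac{13}8)^2$. Suppose that $h(\rho,z_1)\geq\frac74$ for some $\rho\leq s$. Then \eqref{almostmon} gives $h(\cdot,z_1)\geq\frac{13}8>\frac32$ on $(s,2s)$. It follows that $N(z_1)\geq cs^2$ with $c>0$ universal, and we choose $l_0$ so large that this is impossible. Therefore $h(\cdot,z_1)<\frac74$ on $(0,s]$. There we have $h^2\leq7|u'|^2$, and so
\[
Y(z_1)\leq7E(z_1)+4\log(1/s)\leq C .
\]

\emph{Step 3: conclusion.} By \eqref{Bbounds}, $|\partial_zh^2|\leq2h|u'|\sqrt{\cB}\leq h\cB+2|u'|^2$. Thus, for a.e. $z\in I$,
\[
Y(z)\leq Y(z_1)+\int_I(D+2E)\,dz\leq C+2C_2\,l .
\]
Since $z_0$ is arbitrary, we obtain $M\leq C(1+\sqrt M)$. Hence $M$ and $l$ are bounded in terms of $\Lambda$, and \eqref{avDE} completes the proof.
\end{proof}

\begin{corollary}\label{correct}
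For every $\rho_0\in(0,1)$ there is $\delta_0=\delta_0(\Lambda,\rho_0)\in(0,\rho_0)$ with the following property. For a set of positive measure of quadruples
\begin{equation}\label{quad}
(\rho',\rho'',z',z'')\in(0,\delta_0)\times(\delta_0,\rho_0)\times(-2,-1)\times(1,2),
\end{equation}
one has $h\leq1/10$ on the boundary of the rectangle $(\rho',\rho'')\times(z',z'')$.
\end{corollary}

\begin{proof}
Since $|\partial_zh|^2\leq2h\cB$, Proposition \ref{propY} and the one-dimensional Sobolev inequality give
\[
\int_0^1\sup_{|z|<2}h^2(\rho,z)\,\frac{d\rho}\rho\leq C_3(\Lambda).
\]
Let $\eps=1/20$. Choose $\rho_1\leq\rho_0$ with $2C_1\rho_1^2\leq\eps^2$, and then $\delta_0<\rho_1$ with $\eps^2\log(\rho_1/\delta_0)>C_3$. Each of the intervals $(0,\delta_0)$ and $(\delta_0,\rho_1)$ contains a set of radii of positive measure on which $\sup_{|z|<2}h\leq\eps$. We take $\rho'$ and $\rho''$ in these sets, and we take $z',z''$ at which $D\leq2C_1$. By \eqref{almostmon}, $h^2\leq2\eps^2$ on the two horizontal sides.
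\end{proof}

%=====================================================================
\section{Torus solutions at low temperature}\label{sec:LdG}
%=====================================================================

In this section we prove Theorem \ref{thmB}. Throughout, $\Omega$ is a droplet, $\lambda\geq0$, $0<\mu<\infty$, and
\[
\ell:=(1+\lambda)^{-1/2}.
\]
Constants depend only on $\Omega$ unless otherwise stated.

\subsection{A penalized problem}
Let $\psi(s):=\eps_0\big((-\frac34-s)^+\big)^3$. Since $u_0\geq-\frac12$ on the zero set of $W$, we can fix $\eps_0>0$ so that $2\psi(Q:\eo)\leq W(Q)$ whenever $|Q|\leq1$. For $\delta\in(0,1]$ we set
\begin{gather*}
\Phi(x,Q):=\psi(Q:\eo)\min\big\{\mu,(\delta^2\rho^{-2}-\ell^{-2})^+\big\},\\
\cG(Q):=\cF_{\lambda,\mu}(Q)+\int_\Omega\Phi(x,Q)\,dx .
\end{gather*}
The penalty $\Phi$ is Lipschitz in $x$ and nonincreasing in $u_0$. It vanishes unless $\rho<\delta\ell$ and $u_0<-\frac34$. For $|Q|\leq1$, its partial derivative in $\rho$ satisfies
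\begin{equation}\label{dPhi}
0\geq\rho\,\partial_\rho\Phi\geq-2\Phi-\ell^{-2}W .
\end{equation}

By the direct method, $\cG$ has a minimizer among the symmetric maps in $W^{1,2}(\Omega;\mathcal S_0)$ with trace $\Qb$. In view of \eqref{cubic} and \eqref{bdprofile}, the following operations preserve this class and do not increase $\cG$:
\begin{itemize}
\item replacing $Q$ by $Q/\max\{1,|Q|\}$;
\item replacing $(f_1,g_1,g_2)$ by $({\rm sgn}(z)|f_1|,\,|g_1|,\,{\rm sgn}(z)|g_2|)$;
\item replacing $f_2$ by $|f_2|$, in case $g_1\equiv0$.
\end{itemize}
For the second one, note that $f_1$ and $g_2$ are odd, so their traces on $\{z=0\}$ vanish. Hence there is a minimizer such that
\begin{equation}\label{normalized}
|Q|\leq1,\qquad zf_1\geq0,\quad g_1\geq0,\quad zg_2\geq0,\qquad f_2\geq0\ \text{ if }g_1\equiv0 .
\end{equation}
We call it a \emph{normalized minimizer}. Averaging test fields over the symmetry group shows that it solves the Euler-Lagrange equation of $\cG$. It therefore belongs to $W^{2,p}(\Omega)$ for every $p<\infty$.

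We extend normalized minimizers to $\R^3$ by the formula defining $\Qb$, with $\nu=\nabla{\rm dist}(\cdot,\Omega)$. By convexity, outside $\Omega$ we have
\begin{equation}\label{outside}
Q\in\R P^2,\qquad g_1=g_2=0,\qquad 1-u_0\leq C\rho^2,\qquad|\nabla Q|\leq C/|x| .
\end{equation}

\subsection{A priori estimates}
Let $V:=\lambda W+\frac\mu4(1-|Q|^2)^2+\Phi$ be the full potential, and let $\mathfrak g:=\frac12|\nabla Q|^2+V$.

\begin{lemma}\label{lemmon}
There is $C=C(\Omega)$ such that every normalized minimizer satisfies
\[
\frac1r\int_{B_r(x_0)}\mathfrak g\,dx+\frac1{\ell^2}\int_{\R^3}\frac{W(Q)}{|x-x_0|}\,dx\leq C\qquad\text{for all }x_0\in\cZ,\ r>0 .
\]
\end{lemma}

\begin{proof}
Extend $\nu$ inside $\Omega$ as the gradient of the signed distance. Let $\chi$ be an invariant cut-off function, equal to $1$ on $\partial\Omega$ and supported in a thin collar where $x\cdot\nu>0$. The field $m=\chi\nu+(1-\chi)x$ vanishes only at the origin. The $\R P^2$-valued map with director $m/|m|$ is a competitor on which $V=0$. Hence $\cG(Q)\leq C$.

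For every Lipschitz vector field $X$, the Pohozaev identity reads
\begin{multline}\label{poho}
\int_\Omega\Big(\mathfrak g\,{\rm div}X-\sum_{i,j}(\partial_iQ:\partial_jQ)\,\partial_iX_j+(X\cdot\nabla\rho)\,\partial_\rho\Phi\Big)dx\\
=\int_{\partial\Omega}\Big(\frac12|\nabla Q|^2X\cdot\nu-\partial_XQ:\partial_\nu Q\Big)d\mathcal H^2 .
\end{multline}
Take first $X=\chi\nu$. Since $|X\cdot\nabla\rho|\leq C\rho$, \eqref{dPhi} shows that the left-hand side is at most $C(1+\cG(Q))$ in absolute value. This gives $\int_{\partial\Omega}|\nabla Q|^2\leq C$. Next take $X=(x-x_0)/\max\{d,r\}$, where $d=|x-x_0|$. As $|X|\leq1$, we get
\[
\frac1r\int_{\Omega\cap B_r(x_0)}\mathfrak g\,dx+\int_{\Omega\setminus B_r(x_0)}\frac{|\partial_dQ|^2}d\,dx+\int_\Omega\frac{2V+\rho\,\partial_\rho\Phi}{\max\{d,r\}}\,dx\leq C .
\]
By \eqref{dPhi}, $2V+\rho\,\partial_\rho\Phi\geq(\ell^{-2}-2)W$, and $\int_\Omega W/d\,dx\leq C$ because $W(Q)$ is bounded. Together with \eqref{outside}, this bounds the first term in the statement. Letting $r\to0$ bounds the second.
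\end{proof}

\subsection{A maximum principle in thin tubes}

\begin{lemma}\label{lemtube}
There is a universal $\rho_*>0$ with the following property. Let $Q$ be a normalized minimizer, and let $U\subset\Omega\cap\{\rho<\rho_*\ell\}$ be an open set invariant under the symmetry group. If $u_0\geq7/8$ on $\partial U$, then $u_0\geq3/4$ in $U$.
\end{lemma}

\begin{proof}
Consider the symmetric maps $P\in Q+W^{1,2}_0(U;\mathcal S_0)$, with profiles $v$. Among them we minimize the functional obtained from $\cF_{\lambda,\mu}(\cdot,U)$ by replacing $W(v)$ with $W(|v_0|,v_1,v_2)$. We may assume that the minimizer satisfies $v_0\geq0$ and $|P|\leq1$. Set $p:=\mu(1-|P|^2)\geq0$. Variations which increase $v_0$ give
\begin{equation}\label{super}
-\Delta v_0\geq p\,v_0-C\lambda\geq-C\lambda\quad\text{in }U .
\end{equation}
By the weak maximum principle, $v_0\geq\frac78-\frac14C\lambda(\rho_*^2\ell^2-\rho^2)\geq\frac34$ if $\rho_*$ is small. In particular $P$ solves \eqref{ELmu} in $U$, and $\Phi(x,P)=0$ there.

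Let $Z:=Q-P$ and $f:=v_0-\frac12\in[\frac14,\frac12]$. Since $v_0\geq2f$, \eqref{super} implies $-\Delta f\geq(2p-C\lambda)f$. Testing with $|Z|^2/f$, we get $\int_U(2p-C\lambda)|Z|^2\leq\int_U|\nabla Z|^2$. We now expand the energy around $P$. Using its equation and the convexity of $s\mapsto(1-s)^2$, we find
\begin{align*}
\cF_{\lambda,\mu}(Q,U)-\cF_{\lambda,\mu}(P,U)&\geq\frac12\int_U|\nabla Z|^2-(p+C\lambda)|Z|^2\,dx\\
&\geq\int_U\frac14|\nabla Z|^2-C\lambda|Z|^2\,dx .
\end{align*}
The left-hand side is nonpositive by minimality of $Q$. Poincar\'e's inequality in the tube gives $\lambda\int|Z|^2\leq\rho_*^2\int|\nabla Z|^2$. Hence $Z=0$ if $\rho_*$ is small.
\end{proof}

From now on we fix $\rho_0\in(0,\min\{1,\rho_*\})$ so small that $\Qb:\eo\geq7/8$ on $\partial\Omega\cap\{\rho\leq\rho_0\}$.

\subsection{Vanishing of the penalty}

\begin{proposition}\label{propmain}
There is $\delta_0=\delta_0(\Omega)\in(0,\rho_0)$, and for each $\delta\in(0,\delta_0]$ there is $\kappa_\delta=\kappa_\delta(\Omega)$, such that the following holds. If $\mu\geq\kappa_\delta(1+\lambda)$, then every normalized minimizer satisfies
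\begin{equation}\label{tube}
u_0\geq3/4\quad\text{in }\Omega\cap\{\rho\leq\delta_0\ell\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: blow-up limits satisfy $(H_1)$--$(H_4)$.} Fix $\delta\in(0,1]$. Let $Q_n$ be normalized minimizers for parameters $\lambda_n,\mu_n$ with $\mu_n\ell_n^2\to\infty$. Let $x_n\in\cZ\cap\overline\Omega$, and let $u^n$ be the profile of $Q_n(x_n+\ell_n\,\cdot)$. Along a subsequence, $\lambda_n\ell_n^2\to\lambda'\in[0,1]$, and the domains $\ell_n^{-1}(\Omega-x_n)$ converge locally to a set $\Omega'$. This set is a rescaled translate of $\Omega$, a half-space, or $\R^3$. By Lemma \ref{lemmon}, we may also assume that the rescaled maps converge weakly in $W^{1,2}_{\rm loc}(\R^3)$ and a.e. to an equivariant map with profile $u$, and that $|u|=1$.

Properties $(H_1)$ and $(H_2)$ follow from Lemma \ref{lemmon}, \eqref{normalized} and \eqref{outside}, with a constant $\Lambda=\Lambda(\Omega)$ \emph{independent of $\delta$}. By Lemma \ref{lemmon} and Fatou's lemma,
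\[
\int_{B_2(x_0)}\psi(u_0)(\delta^2\rho^{-2}-1)^+\,dx\leq C\quad\text{for all }x_0\in\cZ .
\]
Since $h^2\leq C(|u'|^2+\psi(u_0))$ on $\bbS^4$, we obtain $(H_3)$.

To check $(H_4)$, extend $T_s$ to $\R^5$ as a positively $1$-homogeneous map. The extension is $1$-Lipschitz and smooth away from the origin. It preserves the norm and does not decrease the first component. Let $Q$ be a normalized minimizer, and let $\zeta(\rho,z)$ be Lipschitz, even in $z$, and compactly supported in $\Omega\setminus\cZ$. Applying $\Pi T_\zeta$ to the profile of $Q$ gives a symmetric competitor, which agrees with $Q$ where $\zeta=0$ because $g_1\geq0$. It has the same norm as $Q$ and no larger penalty. Hence $Q$ satisfies \eqref{comparison}. The same is true if $\zeta$ is not even, as we see by adding the inequalities for $\zeta(\rho,|z|)$ and $\zeta(\rho,-|z|)$.

Consequently, given $\zeta\in C^\infty_c(\Omega'\setminus\cZ)$, the profile $u^n$ satisfies \eqref{comparison} with coefficient $\lambda_n\ell_n^2$ for large $n$. The right-hand side passes to the limit by dominated convergence. Because $T_s$ is $1$-Lipschitz, the integrand on the left has the form
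\[
|A_n\nabla u^n|^2+b_n\cdot\nabla u^n+c_n,\qquad A_n=\big(I-DT_\zeta(u^n)^{\mathsf t}DT_\zeta(u^n)\big)^{1/2},
\]
where we set the coefficients to zero on $\{u^n=0\}$. They are supported in ${\rm spt}\,\zeta$, are uniformly bounded, and converge a.e. to those associated with $u$. So the left-hand side is lower semicontinuous, and $(H_4)$ holds with $\lambda'$.

\emph{Step 2: rectangles.} Let $\delta_0=\delta_0(\Lambda,\rho_0)$ be given by Corollary \ref{correct}, and let $\delta\leq\delta_0$. We claim that, if $\mu\ell^2$ is large enough, then for every normalized minimizer $Q$ and every $x_0\in\cZ\cap\overline\Omega$ there is a quadruple as in \eqref{quad} such that $Q(x_0+\ell\,\cdot):\eo\geq7/8$ on the boundary of the corresponding rectangle.

Otherwise we apply Step 1 to a sequence of counterexamples. By Fubini's theorem and Fatou's lemma, for a.e. quadruple some subsequence of $u^n$ is bounded in $W^{1,2}$ on the four sides and converges to $u$ uniformly there. Choosing the quadruple as in Corollary \ref{correct}, we have $u_0\geq9/10$ on these sides. This is a contradiction.

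\emph{Step 3: conclusion.} In the original variables, each rectangle generates an open solid of revolution contained in $\{\rho<\rho_0\ell\}$. Finitely many of these solids cover $\overline\Omega\cap\{\rho=\delta_0\ell\}$. Let $U$ be the intersection of $\Omega$ with the union of these solids, their mirror images in $\{z=0\}$, and $\{\rho<\delta_0\ell\}$. By Step 2 and the choice of $\rho_0$, we have $u_0\geq7/8$ on $\partial U$. Lemma \ref{lemtube} gives \eqref{tube}.
\end{proof}

\subsection{Absence of melting and topology}
The topological part of Definition \ref{deftorus} comes from the next lemma, a variant of the arguments in \cite{DMP2,Yu}.

\begin{lemma}\label{lemtop}
Let $\Omega$ be a droplet or $\R^3$. Let $Q\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ be symmetric and satisfy $(T_1)$, and assume that $\beta$ tends to $1$ at $\partial\Omega$, or at infinity. Suppose that $Q_{11}$ is the largest eigenvalue of $Q$ at a point $(\bar\rho,0,0)\in\overline\Omega$ with $\bar\rho>0$. Then $(T_2)$ and $(T_3)$ hold, and $\Gamma$ has radius at most $\bar\rho$.
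\end{lemma}

\begin{proof}
On the $x_1$-axis, $Q$ commutes with the half-turn. So it splits into the eigenvalue $Q_{11}$ and a $2\times2$ block. At the origin $Q$ is a positive multiple of $\eo$, and $Q_{11}$ is smaller than the top eigenvalue of the block. By continuity, these two numbers coincide at some $\rho\in(0,\bar\rho]$. There $\beta=-1$, which gives $(T_2)$.

If $t\in(-1,1)$ is a regular value, then $\{\beta\leq t\}$ meets the meridian half-plane in a compact set which avoids the axis and $\partial\Omega$. Its boundary is a finite union of smooth closed curves, one of which surrounds the point just found. Rotating these curves gives $(T_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\delta=\delta_0$ and $\kappa=\kappa_{\delta_0}$, and let $Q$ be a normalized minimizer. By \eqref{tube}, the penalty vanishes on a uniform neighborhood of $Q$. Hence $Q$ is a local minimizer of $\cF_{\lambda,\mu}$ as claimed. It solves \eqref{ELmu}, so it is analytic in $\Omega$. On the axis it is a positive multiple of $\eo$.

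It remains to see that $Q\neq0$ off the axis. Set $f:=g_1$ if $g_1\not\equiv0$, and $f:=f_2$ otherwise. By \eqref{normalized} and \eqref{bdprofile}, $f\geq0$ and $f\not\equiv0$. In both cases, the derivative of \eqref{cubic} with respect to the variable $f$ is at least $-Cf$. This uses $f_1g_2\geq0$ in the first case, and $g_1\equiv0$ in the second. Therefore \eqref{ELmu} gives
\begin{equation}\label{fpos}
-\Delta f+(4\rho^{-2}+C\lambda)f\geq\mu(1-|Q|^2)f\geq0\quad\text{in }\Omega\setminus\cZ .
\end{equation}
By the strong maximum principle, $f>0$ in $\Omega\setminus\cZ$, and $(T_1)$ follows. We conclude by Lemma \ref{lemtop}, applied with $(\bar\rho,0,0)\in\partial\Omega$.
\end{proof}

%=====================================================================
\section{Torus solutions under norm constraint}\label{sec:constraint}
%=====================================================================

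We now let $\mu\to\infty$. We shall use the small energy regularity theory of \cite[Section 2, Corollaries 2.19 and 2.20]{DMP1} in the following form. If $Q\in W^{1,2}(\Omega;\bbS^4)$ is a weak solution of \eqref{ELinf} with trace $\Qb$, and if
\begin{equation}\label{morrey}
\lim_{r\to0}\ \sup_x\frac1r\int_{B_r(x)\cap\Omega}|\nabla Q|^2\,dy=0,
\end{equation}
then $Q\in C^\omega(\Omega)\cap C^1(\overline\Omega)$. The interior statement is local.

\begin{lemma}\label{lemreg}
Let $Q$ be an equivariant $\bbS^4$-valued weak solution of \eqref{ELinf}, either in a droplet with trace $\Qb$ or in $\Omega=\R^3$. If $h\leq K\rho$ for some constant $K$, then $Q\in C^\omega(\Omega)\cap C^1(\overline\Omega)$.
\end{lemma}

\begin{proof}
Here constants may depend on $Q$ and $\lambda$. Let $\bar Q$ be a Lipschitz extension of $\Qb$ which equals $\eo$ on the axis. If $\Omega=\R^3$, take $\bar Q=\eo$ and argue on bounded sets. Since $|Q-\eo|^2=2h$, we have $|Q-\bar Q|\leq C\sqrt r$ in $B_{2r}(x_0)\cap\Omega$ for $x_0\in\cZ$ and $r\leq1$. Test \eqref{ELinf} with $\eta^2(Q-\bar Q)$, where $\eta$ is a standard cut-off function for this ball. For small $r$ the quadratic term can be absorbed, and we get
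\begin{equation}\label{axisdecay}
\int_{B_r(x_0)\cap\Omega}|\nabla Q|^2\,dx\leq Cr^2\qquad\text{for }x_0\in\cZ .
\end{equation}
This controls the balls $B_r(x)$ with $\rho(x)\leq2r$. If $\rho(x)>2r$, the solid torus $\mathcal T$ swept out by $B_r(x)$ contains at least $c\rho(x)/r$ disjoint rotated copies of this ball. Thus
\[
\frac1r\int_{B_r(x)\cap\Omega}|\nabla Q|^2\,dy\leq\frac C{\rho(x)}\int_{\mathcal T\cap\Omega}|\nabla Q|^2\,dy .
\]
The right-hand side is at most $C\rho(x)$ by \eqref{axisdecay}. It also tends to zero with $r$, uniformly on $\{\rho\geq\eps\}$ for each $\eps>0$. So \eqref{morrey} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: existence.} Fix $\lambda$ and $\delta\in(0,\delta_0]$, and let $\mu\to\infty$. By Lemma \ref{lemmon}, a sequence of normalized minimizers converges weakly in $W^{1,2}(\Omega)$ to a symmetric $\bbS^4$-valued map $Q^\delta$ with trace $\Qb$. The limit satisfies \eqref{tube} and $zf_1\geq0$. As in \cite{Ch}, we deduce from \eqref{ELmu} the identity
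\begin{equation}\label{wedge}
{\rm div}(Q\wedge\nabla Q)=\lambda\,Q\wedge\nabla W(Q),
\end{equation}
where $\wedge$ is the exterior product of $\mathcal S_0\simeq\R^5$. It passes to weak limits, and for maps of unit norm it is equivalent to \eqref{ELinf}. So $Q^\delta$ is a weak solution of \eqref{ELinf}.

Let $\mathcal A_\delta$ be the class of symmetric maps $P\in W^{1,2}(\Omega;\bbS^4)$ with trace $\Qb$ such that $P:\eo\geq-3/4$ in $\{\rho<\delta\ell\}$. On $\mathcal A_\delta$ we have $\cG=\cE_\lambda$. By lower semicontinuity, $Q^\delta$ minimizes $\cE_\lambda$ over $\mathcal A_\delta$. But $Q^\delta\in\mathcal A_{\delta_0}\subset\mathcal A_\delta$ by \eqref{tube}, so the minimum does not depend on $\delta$. Hence $Q:=Q^{\delta_0}$ minimizes $\cE_\lambda$ over $\bigcup_\delta\mathcal A_\delta$.

This union contains every continuous competitor. Indeed, such a map takes only the values $\pm\eo$ on the axis and equals $\eo$ at the poles. So it equals $\eo$ along the whole axis.

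\emph{Step 2: regularity.} Taking the product of \eqref{ELinf} with $\eo$, we find
\[
\Delta h=u_0|\nabla Q|^2+\frac\lambda{\sqrt6}\Big(u_0^2+\frac12|u_1|^2-|u_2|^2-\beta u_0\Big).
\]
The last bracket is $O(h)$. In the tube \eqref{tube} we have $u_0|\nabla Q|^2\geq u_0(1+u_0)h/\rho^2\geq\frac{21}{16}h/\rho^2$. Hence, for a suitable $\delta_1=\delta_1(\Omega)\leq\delta_0$,
\[
\Delta h\geq h/\rho^2\quad\text{in }\Omega\cap\{\rho<\delta_1\ell\}.
\]
The function $\rho$ satisfies this inequality with equality. By \eqref{bdprofile}, there is $C=C(\Omega)$ such that $h\leq C\rho/\ell$ on $\partial\Omega$ and in $\{\rho\geq\delta_1\ell\}$. Testing with $(h-C\rho/\ell)^+$, we conclude that
\begin{equation}\label{hlin}
h\leq C\rho/\ell\quad\text{in }\Omega .
\end{equation}
By Lemma \ref{lemreg}, $Q\in C^\omega(\Omega)\cap C^1(\overline\Omega)$, and $Q=\eo$ on the axis. By Lemma \ref{lemtop}, it is a torus solution.
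\end{proof}

%=====================================================================
\section{The entire ring defect}\label{sec:entire}
%=====================================================================

In this last section $\Omega=B_1$, and we consider the solutions constructed above for $\mu\in[\kappa(1+\lambda),\infty]$. We recall the estimate \cite[Proposition 2.21]{DMP1}. There are universal constants $\eps_{\rm reg},C>0$ such that every smooth solution of \eqref{ELinf} in $B_r$ satisfies
\begin{equation}\label{bochner}
\frac1r\,\cE_\lambda(Q,B_r)\leq\eps_{\rm reg}\quad\Longrightarrow\quad\sup_{B_{r/4}}\big(\tfrac12|\nabla Q|^2+\lambda W(Q)\big)\leq Cr^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $|Q|\leq1$ and $\beta=-1$, then the largest eigenvalue of $Q$ is at most $1/\sqrt6$, so $u_0\leq1/2$. The lower bound in (1) thus follows from \eqref{tube}. The upper bound is trivial for $\lambda\leq1$, so we assume $\lambda\geq1$.

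\emph{Step 1: rescaling.} Let $R:=\sqrt\lambda$, $\gamma:=\mu/\lambda$ and $Q^R:=Q(\cdot/R)$. Then $Q^R$ is a solution in $B_R$ with parameters $(1,\gamma)$. We extend it by $\bar H$ outside $B_R$. Since $\bar H:\eo\geq-1/2$, the hedgehog is a competitor with no penalty in both constructions. Thus $\cF_{\lambda,\mu}(Q)\leq\frac12\int_{B_1}|\nabla\bar H|^2=12\pi$. The usual monotonicity formula for smooth solutions gives
\begin{equation}\label{growth}
\cF_{1,\gamma}(Q^R,B_r)\leq12\pi r
\end{equation}
for $r\leq R$, and hence for all $r>0$.

\emph{Step 2: the size of the ring.} For a symmetric map $P$, set
\[
q_P(\rho):=\sqrt{\tfrac23}\,P_{11}(\rho,0,0)+\tfrac13,\qquad A_P(r):=\frac1r\int_r^{2r}q_P\,d\rho .
\]
Suppose that $P\in W^{1,2}_{\rm loc}(\R^3;\R P^2)$. The trace of its profile on $\{z=0\}$ is $\R P^2$-valued and commutes with the half-turn. So the director is either parallel or orthogonal to the $x_1$-axis, and $q_P=n_1^2\in\{0,1\}$. As $q_P\in W^{1/2,2}_{\rm loc}(0,\infty)$, it is constant.

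We claim that there is a universal $r_0$ such that ${\rm dist}(A_{Q^R}(r),\{0,1\})<1/4$ for all $r\geq r_0$. Indeed, let $r_n\to\infty$, with arbitrary admissible $R_n$ and $\gamma_n$. By \eqref{growth}, a subsequence of $Q^{R_n}(r_n\,\cdot)$ converges weakly in $W^{1,2}_{\rm loc}$ to a symmetric $\R P^2$-valued map. The claim then follows from the compactness of the trace operator.

Now $A_{Q^R}$ is continuous and equals $1$ for $r\geq R$. Hence
\begin{equation}\label{Abig}
A_{Q^R}(r)\geq3/4\quad\text{for all }r\geq r_0 .
\end{equation}
At a point where $q\geq3/4$, the eigenvalue $Q_{11}$ exceeds $1/\sqrt6$, so it is the largest one. By Lemma \ref{lemtop}, we can take $\Gamma$ of radius at most $2r_0/R$. This proves (1).

\emph{Step 3: the limit $R\to\infty$.} Fix $\gamma\in[\kappa_*,\infty]$, with $\kappa_*\geq2\kappa$ to be chosen. Along a subsequence, $Q^R$ converges weakly in $W^{1,2}_{\rm loc}(\R^3)$ to a symmetric map, which we now call $Q$. It satisfies \eqref{growth}, \eqref{Abig}, $zf_1\geq0$, and $u_0\geq3/4$ in $\{\rho<\delta_0\}$. If $\gamma=\infty$, then $Q$ is an analytic solution of \eqref{ELinf} by \eqref{wedge}, \eqref{hlin} and Lemma \ref{lemreg}.

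If $\gamma<\infty$, then $Q$ is an analytic solution of \eqref{ELmu}. By interior estimates the convergence is locally uniform, and $|\nabla Q^R|\leq C\sqrt\gamma$ in $B_{R-1}$. Let $f>0$ be as in \eqref{fpos}, and test the rescaled inequality with $\phi^2/f$. In the limit we obtain
\[
\int\gamma(1-|Q|^2)\phi^2\,dx\leq\int|\nabla\phi|^2+(4\rho^{-2}+C)\phi^2\,dx
\]
for all Lipschitz $\phi$ compactly supported in $\R^3\setminus\cZ$.

Suppose that $|Q|\leq1/2$ at a point $(\bar\rho,\bar z)$, so that $\bar\rho\geq\delta_0$. Then $|Q|\leq3/4$ in the meridian disc of radius $c\gamma^{-1/2}$ around this point. Let $\phi(\rho,z)$ be the logarithmic cut-off function which equals $1$ on this disc and vanishes outside the concentric disc of radius $\gamma^{-1/4}$. For large $\gamma$, dividing by $\bar\rho$ gives
\[
c'\leq\frac C{\log\gamma}+\frac C{\delta_0^2\sqrt\gamma}
\]
with $c'>0$ universal. This is false if $\kappa_*$ is large. Hence $|Q|>1/2$, and $(T_1)$ holds in all cases.

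\emph{Step 4: behavior at infinity.} By \eqref{growth} and the monotonicity formula, $\int_{\R^3}|x|^{-1}|\partial_{|x|}Q|^2dx<\infty$. So every weak limit $Q_*$ of $Q(r\,\cdot)$ as $r\to\infty$ is $0$-homogeneous, symmetric and $\R P^2$-valued, and $\frac12\int_{B_1}|\nabla Q_*|^2\leq12\pi$. By Step 2 and \eqref{Abig}, $q_{Q_*}\equiv1$.

Let $n(\theta)$ be a continuous director for $Q_*$ along the arc $(\sin\theta,0,\cos\theta)$, $0<\theta\leq\pi/2$. Then $n(\pi/2)=(\pm1,0,0)$, and
\[
\frac12\int_{B_1}|\nabla Q_*|^2\,dx=6\pi\int_0^{\pi/2}\Big(|n'|^2+\frac{1-n_3^2}{\sin^2\theta}\Big)\sin\theta\,d\theta\geq12\pi\int_0^{\pi/2}|n_3'|\,d\theta .
\]
Finiteness of the energy forces $|n_3|\to1$ as $\theta\to0$, and we may assume that $n_3\to1$. The right-hand side is then at least $12\pi$, so equality holds throughout. This means that $n$ moves along a meridian, and that its polar angle $\vartheta$ satisfies $\vartheta'=\sin\vartheta/\sin\theta$ and $\vartheta(\pi/2)=\pi/2$. Hence $n=(\pm\sin\theta,0,\cos\theta)$, and the condition $zf_1\geq0$ selects $Q_*=\bar H$.

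Since $\bar H$ gives equality in \eqref{growth}, the convergence $Q(r\,\cdot)\to\bar H$ is strong in $W^{1,2}_{\rm loc}$. For the same reason, the rescaled potential energy tends to zero locally, and $r^{-1}\cF_{1,\gamma}(Q,B_r)\to12\pi$.

\emph{Step 5: conclusion.} Let $\eps>0$. As $\bar H$ is smooth away from the origin, Step 4 provides $s>0$ such that $\cF_{1,\gamma}(Q,B_{s|x|}(x))\leq\eps s|x|$ for all large $|x|$. If $\gamma=\infty$, then \eqref{bochner} shows that $W(Q(x))\to0$ at infinity. If $\gamma<\infty$, monotonicity gives $\int_{B_1(x)}W(Q)\leq\eps$, and the same conclusion follows because $\nabla Q$ is bounded. In particular, $\beta\to1$ at infinity. By \eqref{Abig} and Lemma \ref{lemtop}, $Q$ is a torus solution in $\R^3$.
\end{proof}

\end{document}
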